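# Glassy ferromagnetism in multispin Ising spin glasses of high order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the equilibrium ferromagnetic phases of the infinite-range Ising $p$-spin glass with an $r$-spin ferromagnetic interaction when $p$ and $r$ are large, whatever their relative size. Working from the Parisi formula with no ansatz, we prove that replica symmetric, one step and fully broken ferromagnets all occur, and we locate their boundaries asymptotically. The crossover between the glassy ferromagnet of the random energy model and the non-glassy ferromagnet of the case $r=p$ lies at $r$ of order $\sqrt{p\ln p}$. In particular, the one step ferromagnet leaves the equilibrium phase diagram at $r=(c_*+o(1))\sqrt{p\ln p}$, where $c_*\approx0.34$ is explicit.

## 1 Introduction

A spin glass with a strong enough ordering interaction acquires a magnetization, but it need not cease to be glassy. In mean field theory the ordered state may be replica symmetric (RS), or may show one step (1RSB) or full (FRSB) replica symmetry breaking. For interactions of high order this distinction bears on error-correcting codes [1].

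Building on [2, 3], Gillin, Nishimori and Sherrington [4] used the replica method to find all three kinds of ferromagnet in the Ising $p$-spin glass with an $r$-spin ordering term. They inferred the FRSB phase from the instability of the other two. For $r=p\to\infty$ they found a non-glassy ferromagnet, whereas Dorlas and Wedagedera [5], starting from the random energy model (REM) [6], had found a glassy one. They attributed this to the order of the limits, and assigned the glassy answer to the regime $p\gg r\to\infty$.

Much has since been proved. The free energy in a field is given by the Parisi formula [7], and Chen [8] justified the addition of a ferromagnetic term in even models. Talagrand [9] established one step behaviour for large $p$ in zero or small field. Zhou [10] obtained both of Gardner's transitions for every $p\ge3$ in zero field. Lopatto proved full breaking for $p=2$, without [11] and with [12] a field. For $r=p$, the Nishimori line is treated in [13] and the shape of the ferromagnetic boundary in [14]. These works do not determine the order parameter for $p\geq3$ in the strong effective fields of a high-order ferromagnet.

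The purpose of this paper is to solve that problem for large $p$, and so to obtain the joint limit of large $p$ and $r$. The answer corrects the picture in [4]. For example, when $r$ is of order $p^{2/3}$, so that $p\gg r$, the equilibrium ferromagnet at any fixed temperature is entirely non-glassy.

The main new step reduces the Parisi problem to an exactly soluble problem about convex functions. To show that part of the support is an interval, we use Lopatto's zero-field shape inequalities and covariance argument [11]. We carry them over to strong fields by a density comparison and a scaling limit.

In §2 we reduce the ferromagnet to a spin glass in a field, and in §3 we recall the Parisi theory. In §4 we give the results and phase diagrams. In §5 we discuss the order of the limits and the case $r=p$. The proofs follow the conclusions, in four appendices.

## 2 The effective field description of the ferromagnet

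The Hamiltonian is
$$
\mathcal H=\sum_{i_1<\dots<i_p}J_{i_1\dots i_p}\sigma_{i_1}\cdots\sigma_{i_p}-\frac{J_0(r-1)!}{N^{r-1}}\sum_{i_1<\dots<i_r}\sigma_{i_1}\cdots\sigma_{i_r},\tag{1}
$$
where $\sigma_i=\pm1$, $r\ge2$, and the couplings are independent centred Gaussians of variance $p!/N^{p-1}$. This is $J=\sqrt2$ in the notation of [4]. The temperature is $T=1/\beta>0$, and the limit $N\to\infty$ is always taken first.

Let $F(h)$ be minus the free energy per site when the second term is replaced by $-h\sum_i\sigma_i$. It is even, convex and differentiable (§3). Put $F_{\rm c}(M)=\inf_h[F(h)-hM]$. By Gaussian concentration, the Gärtner–Ellis theorem and Varadhan's lemma, minus the free energy of (1) is the maximum over $0\le M\le1$ of
$$
\Psi(M)=F_{\rm c}(M)+J_0M^r/r,\tag{2}
$$
and the absolute magnetization concentrates on the maximizers. This is the construction of [4, 8].

Since $M^r$ is convex and $F_{\rm c}$ is concave, a local maximizer $M>0$ of $\Psi$ also maximizes $M'\mapsto F_{\rm c}(M')+hM'$ for $h=J_0M^{r-1}$. Hence
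$$
M=F'(h),\qquad h=J_0M^{r-1}.\tag{3}
$$
As in [4], we classify a state by the order parameter of the spin glass in this effective field. Global maximizers are equilibrium states. They have $M=0$ for $J_0<J_{\rm c}$ and $M>0$ for $J_0>J_{\rm c}$, where
$$
J_{\rm c}=\inf_{0<M\le1} r\,[F(0)-F_{\rm c}(M)]/M^r.\tag{4}
$$

## 3 The Parisi theory of the Ising $p$-spin glass

We parametrize overlaps by $q(t)=(t/p)^{1/(p-1)}$ for $0\le t\le p$. Given a probability measure $\mu$ on $[0,1]$, put $\gamma(t)=\beta\mu([0,q(t)])$ and solve
$$
\Phi_t+\tfrac12(\Phi_{xx}+\gamma\Phi_x^2)=0,\qquad \Phi(p,x)=T\ln2\cosh\beta x .
$$
The Parisi formula [7] is
$$
F(h)=\min_\mu\mathcal P(\gamma),\qquad \mathcal P(\gamma)=\Phi(0,h)-\tfrac12\int_0^p\gamma q\,dt.\tag{5}
$$
The minimizer is unique, and the $x$-derivatives of $\Phi$ are bounded and depend continuously on $\mu$ [15]. The state is **RS** if the support of the minimizer is one point, **1RSB** if it is two points, and **FRSB** if it contains an interval of positive length.

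Write $B=\Phi_x$, $C=\Phi_{xx}$ and $f=1-B^2$. The convex function $F$ is touched from above at $h$ by a smooth function of slope $B(0,h)$, so $F'(h)=B(0,h)$.

Let $dX=\gamma B\,dt+dW$ with $X_0=h$, where $W$ is a Brownian motion, and define
$$
D(t)=\mathbb E f(t,X_t),\qquad A(t)=\mathbb E\,C(t,X_t)^2 .
$$
Along $X$ we have $dB=C\,dW$ and $dC=-\gamma C^2dt+C_x\,dW$. Itô's formula gives $D'=-A$ and
$$
A'=\mathbb E(C_x^2-2\gamma C^3),\qquad A''=\mathbb E(C_{xx}^2-12\gamma CC_x^2+6\gamma^2C^4),\tag{6}
$$
the last on intervals where $\gamma$ is constant.

Let $S$ be the support of the minimizer in the variable $t$. For $h>0$, it lies in $(0,p)$ and consists of global minimizers of $t\mapsto\int_0^t(D-1+q)$ [16]. Thus
$$
D=1-q\ \text{ and }\ A\le q'\ \text{ on }S,\qquad \int_t^{t'}D=\int_t^{t'}(1-q)\ \text{ for }t,t'\in S.\tag{7}
$$
We shall also use that $q$ is concave, that $\int_0^p(1-q)\,dt=1$, and that
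$$
q'\ge\frac1{p(p-1)},\qquad q'\ge\tfrac12(1-q)^2,\qquad q'\le\frac2{p(p-1)}\ \text{ for }t\ge p/2.\tag{8}
$$
The middle inequality is $\binom p2q^{p-2}(1-q)^2\le1$.

## 4 Results and phase diagrams

From now on $p\to\infty$, all other parameters may depend on $p$, and $L=\ln p$. We first treat the system in a field, with
$$
h\to\infty,\qquad h/\sqrt{pL}\to a\in[0,\infty].
$$

The function $\psi(u)=\sqrt{u(1-e^{-2u})}$ is the geometric mean of a linear and a strictly concave function. It has $\psi''<0$, and $\psi'$ falls from $\sqrt2$ to $0$ on $(0,\infty)$. For $0<a<\sqrt2$ define $u$, $y_0$ and $y_{\rm c}$ by
$$
\psi'(u)=a,\qquad y_0=e^{-2u},\qquad y_{\rm c}=\frac{1-e^{-2u}}{2u}.\tag{9}
$$
The phase is decided by the exponent
$$
R=\begin{cases}p(\ln h)^2/(2h^2), & a=0,\\[2pt] L\,(1+y_{\rm c})^2/(4y_{\rm c}), & 0<a<\sqrt2,\\[2pt] h^2/(2p), & a\ge\sqrt2.\end{cases}\tag{10}
$$

**Theorem 1.** *Suppose that $T$ is bounded above; it may tend to zero at any rate. The following hold for all large $p$.*

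1. *If $a<\sqrt2$, then $\operatorname{supp}\mu=\{q_0\}\cup[q_1,q_2]$ with $q_0<q_1\le q_2$. If $a>\sqrt2$, then $\operatorname{supp}\mu=[q_1,q_2]$ with $q_1\le q_2$.*
2. *If $\liminf R/\ln(\beta p^{3/2})>1$, then $a\neq\sqrt2$ and $q_1=q_2$. The state is 1RSB for $a<\sqrt2$ and RS for $a>\sqrt2$.*
3. *If $\limsup R/\ln(\beta p^{3/2})<1$, the state is FRSB.*

Full breaking therefore sets in at $T=p^{3/2}e^{-(1+o(1))R}$. This is the Gardner line for $a<\sqrt2$ and the Almeida–Thouless line for $a>\sqrt2$.

We next restore the ferromagnetic term. Minus the REM free energy is
$$
\varphi(T)=\begin{cases}T\ln2+1/(2T), & T\ge(2\ln2)^{-1/2},\\ \sqrt{2\ln2}, & T\le(2\ln2)^{-1/2}.\end{cases}
$$

**Theorem 2.** *Let $r\ge2$ and $T>0$ depend on $p$ in any way.*

1. *If $r\to\infty$, then $J_{\rm c}=(1+o(1))\,r\varphi(T)$.*
2. *If $J_0/\varphi(T)\to\infty$, every equilibrium state with $M>0$ has $M^r\to1$, and so $h=(1+o(1))J_0$. For bounded $T$ its phase is given by Theorem 1 with $J_0$ in place of $h$.*

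When $r\to\infty$, the hypothesis of the second part holds throughout the ferromagnet, by the first.

At fixed $T$ the boundaries lie where $R=\frac32L$. This happens at $a=\sqrt3$, and at the value $a_{\rm G}$ for which $y_{\rm c}=2-\sqrt3$:
$$
\frac{1-e^{-2u_{\rm G}}}{2u_{\rm G}}=2-\sqrt3,\qquad a_{\rm G}=\psi'(u_{\rm G})\approx0.402.\tag{11}
$$
In units of $\sqrt{pL}$, the ferromagnet is thus 1RSB for $J_0<a_{\rm G}$, FRSB for $a_{\rm G}<J_0<\sqrt3$, and RS for $J_0>\sqrt3$. To leading order these boundaries do not depend on $r$ or $T$. Increasing $r$ moves the edge $J_{\rm c}$ of the ferromagnet across them, as shown in table 1.

| | Ferromagnetic phases met on increasing $J_0$ |
|---|---|
| $c\,\varphi(T)<a_{\rm G}$ | 1RSB, FRSB, RS |
| $a_{\rm G}<c\,\varphi(T)<\sqrt3$ | FRSB, RS |
| $c\,\varphi(T)>\sqrt3$ | RS |

*Table 1. Equilibrium ferromagnets at fixed $T$, when $r\to\infty$ and $r/\sqrt{p\ln p}\to c\in[0,\infty]$.*

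## 5 The order of the limits and the case $r=p$

The first row of table 1 contains the limit of Dorlas and Wedagedera, and the last contains $r=p$. The following statements cover all temperatures at once.

**Corollary 3.** *Let $c_*=a_{\rm G}/\sqrt{2\ln2}\approx0.34$. If $\limsup r/\sqrt{pL}<c_*$, then for large $p$ there is an equilibrium 1RSB ferromagnet at some $(J_0,T)$. If $\liminf r/\sqrt{pL}>c_*$, then for large $p$ there is none at any $(J_0,T)$.*

**Corollary 4.** *Let $\liminf r^2/(pL)>3/(2\ln2)$ and $0<\delta<1$. For large $p$, the ferromagnet is RS for all $J_0>J_{\rm c}$ if $T\ge p^{3/2}2^{-(1-\delta)r^2/p}$. It is FRSB just above $J_{\rm c}$ if $T\le p^{3/2}2^{-(1+\delta)r^2/p}$.*

In the coding case $r=p$, the glassy equilibrium ferromagnet therefore exists, but only below $T=2^{-(1+o(1))p}$.

The critical values of $r$ tabulated in [4] are close to $p$. This does not conflict with Corollary 3, because they are defined at the spinodal and so include metastable states. Such states do survive to $r$ of order $p$. If $r/p\to\alpha>0$ and $J_0=k\sqrt{pL}$, the Legendre transform of (B4) below gives, locally uniformly in $u>0$,
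$$
\sqrt{p/L}\;\Psi(1-u/p)\to\psi(u)+(k/\alpha)e^{-\alpha u}.
$$
Take $u>u_{\rm G}$, $\alpha<-\psi''(u)/\psi'(u)$ and $k=e^{\alpha u}\psi'(u)$. The limit has a strict local maximum at $u$, so $\Psi$ has a local maximum nearby. At fixed $T$ it is 1RSB by Theorem 1.

## 6 Conclusions

We have proved that the three ferromagnets predicted by replica theory occur at large finite $p$, and have found their boundaries to leading order. At fixed temperature, glassy equilibrium ferromagnetism ends at $r$ of order $\sqrt{p\ln p}$, well before its metastable counterpart.

The results are asymptotic. We give no explicit bound on how large $p$ must be, and we do not show that each boundary is crossed only once within its $1+o(1)$ window. Bounded effective fields, which arise near $J_{\rm c}$ when $r$ is fixed, lie outside our analysis.

## Appendix A. Estimates for a general order parameter

In the appendices, $K$ and $c$ are positive constants independent of $p$. We write $\tau=p-t$, $\ell=\sqrt\tau+T$ and $x_-=\max(-x,0)$. We put $b(t)=h+\int_0^t\gamma$ and $Y_t=b(t)+W_t$, and denote by $n_t$ the centred Gaussian density of variance $t$.

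### A.1 Shape inequalities

Let $\rho^h_t$ be the density of $X_t$, and let $\rho^0_t$ be the density when $X_0=0$, with the same $\gamma$. In statements about densities we assume that $\gamma$ vanishes near $t=0$, as the minimizer does. With $m=\gamma(t)$, define
$$
z=-C_x/(2C),\qquad j=z_x-mC,\qquad \rho^0_t=e^{m\Phi-V}.
$$
Lopatto [11] proved that, for $x\ge0$,
$$
j\ge0,\qquad j_x\le zj,\qquad V_{xx}\ge1/t,\qquad V_{xxx}\le0.\tag{A1}
$$
Since $(z-mB)_x=j$, we have $z\ge mB$ for $x\geq0$, so $C$ is nonincreasing in $|x|$. We also need, for all $x$,
$$
V_{xx}\le\frac1t+\gamma(t)\sup_{s\le t}C(s,0),\qquad 0\le\partial_x\ln\frac{\rho^h_t}{\rho^0_t}\le\frac ht.\tag{A2}
$$

We recall the proof of (A1) and extend it to (A2). By approximation, we may take $\gamma$ to be a step function. On a step, put $\nu=zj-j_x$ and $\mathcal L=-\partial_t-\frac12\partial_x^2+(2z-mB)\partial_x$. Differentiating the Parisi equation gives
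$$
\mathcal Lj=-(2j+mC)j,\qquad \mathcal L\nu=3zj^2-(5j+mC)\nu.
$$
At $t=p$ we have $j=(\beta-m)C$ and $\nu=3zj$. Passing backwards through a jump of size $\delta$ adds $\delta C$ to $j$ and $3\delta zC$ to $\nu$. For fixed $p$ and $\beta$ the coefficients are bounded, since $C$ is comparable to $e^{-2\beta|x|}$ and its derivatives are $O(e^{-2\beta|x|})$. The maximum principle gives $j\ge0$, and then $\nu\ge0$ on $x\ge0$, because $\nu$ is odd.

On a step $e^{-V}$ solves the heat equation, and a jump adds $\delta\Phi$ to $V$. On the first step $V_{xx}=1/t$. With $\mathcal M=\partial_t-\frac12\partial_x^2+V_x\partial_x$,
$$
\mathcal MV_{xx}=-V_{xx}^2,\qquad \mathcal MV_{xxx}=-3V_{xx}V_{xxx}.
$$
The three bounds on $V$ follow by comparison.

Finally, $d=\partial_x\ln(\rho^h/\rho^0)$ equals $h/t$ on the first step, is continuous at jumps, and satisfies
$$
d_t=\tfrac12d_{xx}-(V_x-d)d_x-V_{xx}d.
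$$
Zero is a solution, and $h/t$ is a supersolution because $V_{xx}\ge1/t$. This proves (A2).

### A.2 Bounds on the solution and the density

For $0<\Delta\le\tau$,
$$
\gamma(t)f\le C\le\beta f,\qquad C\le\gamma(t+\Delta)+\Delta^{-1/2}.\tag{A3}
$$
Indeed, along $X$ the process $C-kf$ has drift $(k-\gamma)C^2$, and $C=\beta f$ at time $p$. Taking $k=\gamma(t)$ and $k=\beta$ gives the first pair of bounds. Taking $k=\gamma(t+\Delta)$ gives $C(t,x)\le k+\mathbb E[C(s,X_s)\mid X_t=x]$ for $t\le s\le t+\Delta$. We average over $s$ and use $\int\mathbb EC^2ds\le1$.

For $x\ge0$ and $0\le\lambda\le2\beta$,
$$
B\ge\tanh(\gamma(t)x),\qquad 1-B\le2e^{-\lambda x+\lambda^2\tau/2},\qquad 1-B\le4e^{-x/\ell}.\tag{A4}
$$
The first follows by integrating $C\ge\gamma f$. For the second, $B_t+\frac12B_{xx}\le0$ on $x\ge0$, so $B\ge\mathbb E\tanh\beta(x+W_\tau)$; we then use $1-\tanh\beta y\le2e^{-\lambda y}$. The third is the case $\lambda=1/\ell$.

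Taking $\lambda=\min(h/p,2\beta)$ gives
$$
D(0)\le4\exp[-\min(h^2/2p,\ \beta h)].\tag{A5}
$$
If $p^2\beta^2D(0)<1$, then $A\le\beta^2D(0)<q'$ everywhere. In that case $D-1+q$ has at most one zero, and the state is RS.

Let $w=\Phi-x-\frac12\int_t^p\gamma$. Then $dw(t,Y_t)=w_x\,dW-\frac12\gamma w_x^2\,dt$. Taking expectations shows that $w\to0$ as $x\to+\infty$, so $w=\int_x^\infty(1-B)=w(t,|x|)+2x_-$. By (A4),
$$
2x_-\le w\le2x_-+4\ell,\qquad \gamma w\le\ln(1+e^{-2\gamma x}).\tag{A6}
$$
From (5), and because $w(t,Y_t)$ is a supermartingale,
$$
\mathcal P(\gamma)=h+w(0,h)+\tfrac12\int_0^p\gamma(1-q)\,dt,\qquad w(0,h)\ge2\,\mathbb E(Y_t)_-.\tag{A7}
$$

By Girsanov's theorem, the law of $X$ has density $\exp\int\gamma\,dw(s,Y_s)$ with respect to that of $Y$. Integrating by parts,
$$
\rho^h_t(x)=n_t(x-b(t))\,e^{\gamma(t-)w(t,x)}\;\mathbb E\Big[e^{-\int_{[0,t)}w(s,Y_s)\,d\gamma(s)}\,\Big|\,Y_t=x\Big].\tag{A8}
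$$
By (A2), $\rho^h_t(-x)\le\rho^h_t(x)$ for $x\ge0$. With (A6), this gives
$$
\rho^h_t(x)\le2\,n_t(|x|-b(t)).\tag{A9}
$$
Since $f\le4e^{-2\gamma|x|}$, it follows that
$$
D(t)\le8e^{-b(t)^2/2t}\qquad\text{whenever }b(t)\le2\gamma(t)t.\tag{A10}
$$

### A.3 A bound on the minimizer

We claim that $A\ge\gamma^2D/16$ whenever $\gamma=\gamma(t)\ge2h/t$. The function $k=\rho^0_t\sqrt f$ is nonincreasing on $x\ge0$, because $(\ln k)_x=\gamma B-V_x-BC/f\le0$. With $\chi=\rho^h_t(0)/\rho^0_t(0)$, (A2) gives
$$
A\ge\chi\int_0^\infty k\,\frac{C^2}{\sqrt f}\,dx,\qquad D\le2\chi\int_0^\infty k\,e^{\gamma x/2}\sqrt f\,dx.
$$
Now $k$ is a mixture of indicators of intervals $[0,x_1]$. For each of these, (A3) and (A4) give
$$
\int_0^{x_1}\frac{C^2}{\sqrt f}\,dx\ge\gamma\int_0^{B(x_1)}\sqrt{1-v^2}\,dv\ge\frac\gamma2\tanh\gamma x_1,
$$
$$
\int_0^{x_1}e^{\gamma x/2}\sqrt f\,dx\le\frac4\gamma(1-e^{-\gamma x_1/2})\le\frac4\gamma\tanh\gamma x_1 .
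$$
This proves the claim.

Combining it with (7) and (8), each $t\in S$ with $t\ge p/2$ has either $\gamma\le4h/p$ or $\gamma^2\tau\le32$. Since also $\gamma\le\beta$,
$$
\gamma(t)\le\max(4h/p,\ 7/\ell(t)).\tag{A11}
$$
As $\gamma$ is constant on gaps and $\ell$ decreases, (A11) holds at all later times too.

## Appendix B. The support away from its upper end

Here and in Appendix C, $\gamma$ is the minimizer and the hypotheses of Theorem 1 hold. We may pass to subsequences freely.

If $h\ge c\beta p$, the criterion following (A5) gives an RS state, and $R/\ln(\beta p^{3/2})\to\infty$. Theorem 1 then holds. We therefore assume that $h/p=o(\beta)$.

### B.1 The limiting order parameter for $a<\sqrt2$

Put $\Lambda=2\ln h$ and $\hat t=h^2/\Lambda$, so that $p/\hat t\to\Sigma=a^{-2}$. If $a>0$, set $s_0=\Sigma y_0$ and $s_{\rm c}=\Sigma y_{\rm c}$. If $a=0$, set $s_0=0$, $s_{\rm c}=2$ and $y_{\rm c}=0$. Define
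$$
t_0=s_0\hat t,\qquad t_{\rm c}=s_{\rm c}\hat t,\qquad \theta=\frac{\Lambda}{h\sqrt{2s_{\rm c}}}.
$$
For $a>0$, equation (9) reads $a=(y_0+y_{\rm c})/\sqrt{2y_{\rm c}}$. In both cases $s_0<s_{\rm c}<\Sigma$, and
$$
h=\theta(t_0+t_{\rm c}),\qquad 2\theta^2t_{\rm c}=\Lambda.\tag{B1}
$$
We show that, for every $\delta>0$,
$$
\gamma(t)=\theta\,[\mathbf 1_{t>t_0}+o(1)]\quad\text{uniformly for }t\le(1-\delta)p,\ \ |t-t_0|\ge\delta\hat t.\tag{B2}
$$

*Upper bound on $F$.* Try the function equal to $0$ before $t_0$ and to $\theta'=(1+\delta)\theta$ on $[t_0,p)$. It is admissible since $\theta\to0$. By (A6), it has
$$
w(0,h)=\mathbb E\,w(t_0,h+W_{t_0})\le e^{-2\theta'(h-\theta't_0)}/\theta'.
$$
By (B1) the exponent is $-\Lambda(1+\delta)(1-\delta s_0/s_{\rm c})$. For small $\delta$ this makes $w(0,h)=o(\Lambda/h)$. Letting $\delta\to0$ in (A7),
$$
F(h)-h\le(1+o(1))\,\frac\theta2\int_{t_0}^p(1-q)\,dt.\tag{B3}
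$$

*A constraint on the minimizer.* Write $b(s\hat t)=h(1+g(s))$. Then $g$ is convex and nondecreasing, $g(0)=0$, and $\gamma(s\hat t)=(\Lambda/h)g'(s)$. If $(1+g(s))^2/(2s)\le1-c$ for some fixed $s<\Sigma$, the Gaussian tail gives $\mathbb E(Y_{s\hat t})_-\ge h^{-1+2c+o(1)}$. This contradicts (A7) and (B3). Hence
$$
g(s)\ge\sqrt{2s}-1-o(1).
$$
Note also that, in the variable $y=t/p$, the probability measure $(1-q)\,dt$ tends to $\ln(1/y)\,dy$.

*The case $a=0$.* The constraint at $s=2$ gives $\gamma(2\hat t)\ge(1-o(1))\theta$. Since $\hat t=o(p)$ and $\gamma$ is nondecreasing, (A7) and (B3) force $\gamma(yp)\sim\theta$ for each $0<y<1$. Then $g'\le\frac12+o(1)$ on bounded sets, and $g(2)\ge1-o(1)$ gives (B2).

*The case $a>0$.* By (A7) and (B3), $g'$ is locally bounded on $[0,\Sigma)$. By Fatou's lemma, any limit $g$ satisfies
$$
\int_0^\Sigma g(s)\frac{ds}s=\int_0^\Sigma g'(s)\ln\frac\Sigma s\,ds\le\int_0^\Sigma g_*(s)\frac{ds}s,\qquad g_*(s)=\frac{(s-s_0)_+}{\sqrt{2s_{\rm c}}}.
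$$
By (9), $s_{\rm c}$ is the barycentre of $ds/s$ on $[s_0,\Sigma]$, a measure of mass $2u$. By (B1), $g_*(s_{\rm c})=\sqrt{2s_{\rm c}}-1$. Jensen's inequality and the constraint give
$$
\int_0^\Sigma g\,\frac{ds}s\ge\int_{s_0}^\Sigma g\,\frac{ds}s\ge2u\,g(s_{\rm c})\ge2u\,g_*(s_{\rm c})=\int_0^\Sigma g_*\frac{ds}s.
$$
Equality must hold throughout. So $g$ vanishes on $[0,s_0]$, is affine thereafter, and agrees with $g_*$ at $s_{\rm c}$. Thus $g=g_*$, and convexity gives (B2).

It follows that (B3) is an asymptotic equality:
$$
F(h)-h\sim\frac{\ln h}{2h}\quad(a=0),\qquad F(h)-h\sim[\psi(u)-au]\sqrt{L/p}\quad(0<a<\sqrt2).\tag{B4}
$$
Convexity allows these relations to be differentiated. This gives $1-F'(h)\sim1/(4\hat t)$ and $1-F'(h)\sim u/p$ respectively. In both cases
$$
D(0)=1-F'(h)^2\ge c/\hat t.\tag{B5}
$$

### B.2 The isolated point for $a<\sqrt2$

By (B1) and (B2), $b(t)\sim\theta(t+t_{\rm c})$ for $t_0\le t\le(1-\delta)p$. We first show that, with $c$ depending on $\delta$,
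$$
A(t)\le h^{-4-c}\qquad\text{for }t\le t_{\rm c}-\delta\hat t.\tag{B6}
$$
On this range $C\le K\theta$, by (A3) with $\Delta$ a small multiple of $\hat t$. Suppose also that $t\ge t_0+\delta'\hat t$, so that $\gamma\sim\theta$. Since $C$ is nonincreasing, $C(t,x)\le\gamma[1-B(t,x-1/\gamma)]$ for $x\ge1/\gamma$. Hence $C\le K\theta e^{-2\gamma|x|}$ for all $x$.

Take $\lambda=2\theta(1+\epsilon)\le4\gamma$. Then (A9) gives
$$
A\le K\theta^2e^{-\lambda b+\lambda^2t/2}=K\theta^2\exp\big(-2\theta^2[t_{\rm c}+\epsilon(t_{\rm c}-t)-\epsilon^2t]+o(\Lambda)\big).
$$
For $\epsilon$ small in terms of $\delta$, this proves the bound, with $c$ independent of $\delta'$. At earlier times (6) gives $A'\ge-K\theta\gamma A$, so going backwards costs at most a factor $h^{K\delta'+o(1)}$. Taking $\delta'$ small proves (B6).

By (B5) and (B6), $D(t)\sim D(0)$ on this range. Suppose it contains two points $t<t'$ of $S$. Then $\int_t^{t'}A=\int_t^{t'}q'$ by (7). But on $[t,t']$ we have $q'\ge q'(t')\ge D(t')^2/2\ge h^{-4}$, contradicting (B6). So the range contains at most one point of $S$. By (B2) there is one, at $t_-=t_0+o(\hat t)$.

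For fixed $y\in(y_{\rm c},1)$, (A10) applies at $t=yp$ and gives
$$
D(yp)\le\exp\Big[-(1+o(1))\frac{\theta^2(yp+t_{\rm c})^2}{2yp}\Big]\le p^{-1-c}.\tag{B7}
$$
For $a>0$, the fraction is asymptotic to $L(y+y_{\rm c})^2/(4yy_{\rm c})$. For $a=0$, it is asymptotic to $yR$, and $R/L\to\infty$.

Put $S_+=S\setminus\{t_-\}$. It is not empty, since $\gamma(t_-)\sim\theta=o(\beta)$. Suppose that points $t'\in S_+$ have $t'/p\to y<1$. Then $y\le y_{\rm c}$, since otherwise (B7) contradicts $D=1-q$. Also $t'\ge t_{\rm c}-o(\hat t)$, so $y=y_{\rm c}$. For $a>0$ we obtain
$$
\liminf\int_{t_-}^{t'}D\ge(y_{\rm c}-y_0)\ln\frac1{y_0}>\int_{y_0}^{y_{\rm c}}\ln\frac1v\,dv=\lim\int_{t_-}^{t'}(1-q).
$$
For $a=0$, the first limit is positive by (B5) and the last is zero. Either conclusion contradicts (7). Hence every point of $S_+$ has $\tau=o(p)$.

On $S$ we have $\tau\le p^2D$. Letting $y\uparrow1$ in (B7), and noting that $R\sim\theta^2(p+t_{\rm c})^2/(2p)$, we find
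$$
\tau=o(p)\quad\text{and}\quad\tau\le p^2e^{-(1+o(1))R}\qquad\text{on }S_+.\tag{B8}
$$

### B.3 The case $a\ge\sqrt2$

Here we put $S_+=S$, and (B8) still holds. For $a>\sqrt2$ it follows from $\tau\le p^2D(0)$ and (A5). For $a=\sqrt2$, (A5) gives the second bound. For the first, $1-F'$ is nonincreasing in $h$ and $u\to0$ as $a\uparrow\sqrt2$, so $D(0)=o(1/p)$.

## Appendix C. The upper part of the support

Let $\eta=\sqrt{2R/p}$. In every case $h/p\le(1+o(1))\eta$, $\eta T\to0$ and $\eta^2p\to\infty$. If $a\ne\sqrt2$, then $R\ge(1+c)L$, and (B8) gives
$$
\eta\ell\to0\quad\text{uniformly on }S_+.\tag{C1}
$$

### C.1 Absence of gaps

We show that, for some $\epsilon>0$ and all large $p$, the set $\{t\in S_+:\eta\ell(t)\le\epsilon\}$ has no gap. Otherwise, along a subsequence, there are consecutive points $t<t'$ of $S_+$ with $\eta\ell(t)\to0$.

By (7), $A-q'$ has integral zero over the gap and is nonpositive at its ends. So $A/q'$ has an interior maximum, at $t^\circ$ say. There
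$$
A'/A=O(1/p),\qquad A''/A\le K/p^2.\tag{C2}
$$
With $\ell$ and $\tau$ evaluated at $t^\circ$, define
$$
m_p=\ell\gamma(t^\circ),\qquad B_p(x)=B(t^\circ,\ell x),\qquad V_p(x)=V(t^\circ,\ell x)-V(t^\circ,0).
$$

The numbers $m_p$, and each derivative of $B_p$, are bounded uniformly in $p$. If $\sqrt\tau\le T$, this holds because the rescaled equation for $B$ runs for time at most $1$, with coefficient at most $2$, from data $\tanh(\beta\ell x)$ with $1\le\beta\ell\le2$. If $\sqrt\tau>T$, (A11) gives $\gamma\le K/\ell$ up to time $t^\circ+\tau/2$. This is a rescaled time of at least $1/8$, so interior estimates for $B_t+\frac12B_{xx}+\gamma BB_x=0$, with $|B|\le1$, apply.

In both cases (A3) gives $\sup_{s\le t^\circ}C(s,0)\le K/\ell$. By (A1) and (A2), $0\le V_p''\le K$, and $V_p''$ is nonincreasing on $x>0$.

The geometric mean of the first and third bounds in (A4) gives $1-B_p\le Ke^{-(m_p+1/2)x}$ for $x\geq0$. By the Landau–Kolmogorov interpolation inequalities on half-lines, each derivative of $B_p$ is $O(e^{-(m_p+1/4)|x|})$. Moreover, (A2) gives
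$$
\frac{\rho^h_{t^\circ}(\ell x)}{\rho^h_{t^\circ}(0)}=\exp\Big[m_p\int_0^xB_p-V_p(x)+O(\eta\ell|x|)\Big],
$$
so the field disappears on this scale.

Take a subsequential limit $(m,B,V)$, and put $C=B'$ and $\rho=\exp(m\int_0^xB-V)$. Since $\ell^2=o(p)$, dominated convergence in (6) and (C2) gives
$$
A_1:=\int_0^\infty\rho\,(C'^2-2mC^3)=0,
$$
$$
A_2:=\int_0^\infty\rho\,(C''^2-12mCC'^2+6m^2C^4)\le0.
$$
The limit inherits $j\ge0$ and $j'\le zj$ wherever $x\geq0$ and $C>0$. Also $V$ is even and convex, with $V''$ bounded and nonincreasing on $x>0$. We now show that these properties force $A_2>0$, which is the required contradiction.

### C.2 The covariance argument

This is Lopatto's argument [11]. We give it in full because we need strictness for the limiting functions.

All integrals are over $\{x>0:C>0\}$. Since $C$ is nonincreasing and has bounded derivatives, half-line interpolation gives $C^{(k)}=O(C^{1-\delta})$ for every $k$ and $\delta>0$. With the decay of $C$, this removes the boundary terms at the upper end. Those at zero vanish by parity or by $A_1=0$.

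Put $\omega=\rho C^2$, $\zeta=2z^2-mC$ and $U=V'+z-mB$. Then $U$ is nonnegative and nondecreasing, and
$$
\omega'=-(U+3z)\omega,\qquad \zeta'=z(4j+6mC),\qquad C''=2C(\zeta-j).
$$
Hence $A_1=2\int\omega\zeta$ and $A_2=\int\omega[4(\zeta-j)^2-48mCz^2+6m^2C^2]$.

The function $\Omega=\omega C^{-3/2}$ obeys $\Omega''=(U^2-V''-j)\Omega$. Integrating $\int\Omega''C^{3/2}\zeta$ by parts twice gives
$$
\int\omega\zeta\,(U^2-V''-j)=\int\omega\,[\zeta''-6z\zeta'+(9z^2-3z')\zeta].
$$
Expanding the right side with $z'=j+mC$, we obtain
$$
A_2=\int\omega\zeta\,(U^2-V'')+\int\omega\zeta\,(4j-z^2-mC)+4\int\omega z\,(zj-j').\tag{C3}
$$

The condition $A_1=0$ forces $m>0$. Thus $z\ge mB>0$, and $\zeta$ is strictly increasing with $\omega$-mean zero. Since $U^2-V''$ is nondecreasing, the first integral in (C3) is nonnegative. Also, $\Theta(x)=\int_x^\infty\omega\zeta$ vanishes at zero and is positive in the interior.

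Let $\kappa=zU+z^2-j$. Then $(z\omega)'=-\omega(\zeta+\kappa)$, so
$$
z\omega-\Theta=\int_x^\infty\omega\kappa,\qquad\int\omega\kappa=0.
$$
Since $\kappa'\ge2zz'-j'\ge0$, it follows that $z\omega\ge\Theta$. It also follows that $j$ is not identically zero, as otherwise $\kappa>0$.

Finally, $(z^2+mC)'=2zj$. After one integration by parts, the last two terms of (C3) sum to
$$
\int\big[4(z\omega-\Theta)(zj-j')+2\Theta zj\big]>0.
$$
This proves that $A_2>0$.

### C.3 Proof of Theorem 1

Part 1 follows from Appendix B, (C1) and the absence of gaps.

For part 2, the hypothesis gives $\liminf R/L>3/2$, so $a\ne\sqrt2$. Let $t\ge\min S_+$. Then $b(t)\ge(1-o(1))\eta p$. We split the integral for $A(t)$ at $|x|=\delta\eta p$. Inside we use (A9), $C^2\le\beta C$ and $\int C\,dx=2$. Outside we use $C\le\beta f\le8\beta e^{-|x|/\ell}$. This gives
$$
A(t)\le K\beta p^{-1/2}e^{-(1-3\delta)R}+64\beta^2e^{-4\delta R/(\eta\ell)}.
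$$
For small $\delta$, both terms are $o(p^{-2})$, by the hypothesis and (C1). Hence $A<q'$, and $D-1+q$ is strictly increasing from $\min S_+$ onwards. So $S_+$ is a single point.

For part 3, let $t_2=\max S$. There $\gamma=\beta$, so (A11) gives $\ell(t_2)\le7T$, and in particular $\eta\ell(t_2)\to0$. Let $t_1$ be the first point of $S_+$ with $\eta\ell\le\epsilon$. By §C.1, $[t_1,t_2]\subset S$. It remains to show that $t_1<t_2$.

By (B2) and (A11), $\gamma\le K\eta$ before $t_1$. Uniformly on $[0,t_1]$ we therefore have $b=\bar b+o(\eta p)$, where $\bar b(s)=\max(h,\theta(s+t_{\rm c}))$ if $a<\sqrt2$, and $\bar b=h$ otherwise. In either case $\bar b(s)/s$ decreases and $\bar b(t_1)\sim\eta p$.

Condition on $Y_{t_1}=x$, with $|x|\le\sqrt p$. Then $Y_s$ is Gaussian with variance at most $p$ and mean
$$
b(s)-\frac s{t_1}\,(b(t_1)-x)\ge-o(\eta p).
$$
By (A6), the conditional mean of $w(s,Y_s)$ is $o(\eta p)$, uniformly in $s$. Its integral against $d\gamma$ on $[0,t_1)$ is thus $o(R)$. Jensen's inequality in (A8) gives
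$$
\rho^h_{t_1}(x)\ge p^{-1/2}e^{-(1+o(1))R}\qquad(|x|\le\sqrt p).
$$

By (A4), $\int_0^{3\ell}C\,dx\ge\frac12$ at $t_1$, and $3\ell(t_1)\le\sqrt p$. The Cauchy–Schwarz inequality, with (7) and (8), yields
$$
\frac2{p(p-1)}\ge A(t_1)\ge\frac{p^{-1/2}e^{-(1+o(1))R}}{12\,\ell(t_1)}.
$$
Thus $\ell(t_1)/T\ge\beta p^{3/2}e^{-(1+o(1))R}\to\infty$, whereas $\ell(t_2)/T\le7$. Hence $t_1<t_2$, which completes the proof. ∎

## Appendix D. Proofs for the ferromagnet

### D.1 Proof of Theorem 2

Write $F_0=F(0)$. The annealed formula $F_0=T\ln2+1/(2T)$ holds down to a temperature which tends to $(2\ln2)^{-1/2}$ as $p\to\infty$ [17]. Since $F_0$ increases with $T$ and $\beta F_0$ is convex in $\beta$, it follows that $F_0/\varphi(T)\to1$ uniformly in $T$. In particular, $F_0$ is comparable to $\max(1,T)$.

We need two bounds, uniform in $T$ and in large $p$:
$$
F_{\rm c}(M)\le F_0(1-cM^2),\qquad 0\le F_{\rm c}(M)/F_0\to0\ \text{ as }M\uparrow1.\tag{D1}
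$$

For the first, use the zero-field minimizer as a trial function in field $h$. It has $C\le\beta$. For $T\le1$, (A7) gives $\gamma(p/2)\le16F_0$, so (A3) also gives $C(0,\cdot)\le K$. Thus $F(h)\le F_0+Kh^2/F_0$, and we take the Legendre transform.

For the second, $F(h)\ge|h|$ gives $F_{\rm c}\ge0$. Now use the constant trial function $\gamma=\min(\beta,\delta)$, in the field $h=x/\gamma$. By (A6) and (A7),
$$
F_{\rm c}(M)\le(T+1/\delta)\,[x(1-M)+e^{-2x}]+\delta/2.
$$
Choosing $\delta$ small and then $x$ large proves (D1).

Divide the expression in (4) by $rF_0$. It equals $1$ at $M=1$, and is at least $1-F_{\rm c}(M)/F_0$ everywhere. For $M\le1-\delta$ it is at least $c(1-\delta)^{2-r}$, which diverges with $r$. With (D1), this proves part 1.

Let $M>0$ be a maximizer. From $\Psi(M)\ge\Psi(1)$,
$$
1-M^r\le rF_{\rm c}(M)/J_0.\tag{D2}
$$
If $J_0/(rF_0)\to\infty$, this gives $M^r\to1$. If $J_0/(rF_0)$ is bounded, then $r\to\infty$, and $\Psi(M)\ge\Psi(0)$ gives $M^{r-2}\ge c$. So $M\to1$ and $F_{\rm c}(M)=o(F_0)$. Since $J_0\ge J_{\rm c}\sim rF_0$, (D2) again gives $M^r\to1$. ∎

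### D.2 Proofs of the corollaries

Suppose that $\limsup r/\sqrt{pL}<c_*$. Fix $T\le(2\ln2)^{-1/2}$, and take $J_0=a\sqrt{pL}$ with $a$ slightly below $a_{\rm G}$. Then $J_0>rF_0\ge J_{\rm c}$, and the ferromagnet is 1RSB by Theorems 1 and 2.

In the remaining statements $r\ge c\sqrt{pL}$. Consider any sequence of equilibrium ferromagnets. By Theorem 2,
$$
h\ge(1-o(1))\,r\varphi(T)\ge(1-o(1))\,r\sqrt{2\ln2}.\tag{D3}
$$
If $T\to\infty$, both $\beta h/L$ and $h^2/(pL)$ diverge, and the state is RS by the criterion following (A5). Passing to a subsequence, we may therefore suppose that $T$ is bounded and that $a$ exists.

If $\liminf r/\sqrt{pL}>c_*$, then $a>a_{\rm G}$ by (D3). For $a\le\sqrt2$ we have $\lim R/L<3/2$, so the state is FRSB. For $a>\sqrt2$ the support is connected. In neither case is the state 1RSB, which proves Corollary 3.

Under the hypothesis of Corollary 4, (D3) gives $a>\sqrt3$ and
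$$
R=h^2/(2p)\ge(1-o(1))\,(r^2/p)\ln2 .
$$
There is asymptotic equality when $T\to0$ and $J_0\sim J_{\rm c}$. Parts 2 and 3 of Theorem 1 now give the two assertions. ∎
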